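\documentclass[12pt,amsmath,amssymb]{revtex4}
\usepackage{bm}

\begin{document}

\title{Late-Time Peculiar Motions in LTB and Szekeres Spacetimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We use the exact geodesic equations to find the late-time behavior of free test particles in ever-expanding Lema\^itre-Tolman-Bondi (LTB) spacetimes with no cosmological constant and no shell crossings. The speed of each particle relative to the dust tends to a limit below the speed of light. The limit vanishes for all particles if and only if the energy function $E$ is unbounded or the potential $\Phi=\int dm/r$ of the initial mass distribution diverges. All peculiar momenta obey the Einstein-de Sitter law $t^{-2/3}$ if and only if $E\equiv0$ and $\Phi=\infty$. This gives an exact form, and the full range of validity, of a similarity previously found numerically for one model in a truncated Fermi frame. Spherical symmetry is essential. For each $\nu<1/3$ with $\nu>0$, we construct an ever-expanding Szekeres universe in which an open set of free particles forms a jet whose Lorentz factor grows as $t^\nu$. The bound $1/3$ is optimal for such models.
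\end{abstract}

\maketitle

\section{Introduction}

In a Friedmann-Lema\^itre-Robertson-Walker (FLRW) universe, the momentum of a free particle, measured by the comoving observers that it passes, varies inversely with the scale factor. In the Einstein-de Sitter (EdS) universe it decays as $t^{-2/3}$, and the particle ends up at a fixed comoving position. The several senses in which a particle may join the Hubble flow of a homogeneous model are discussed in~\cite{Whiting,Barnes}. An inhomogeneous model lacks the conserved momenta on which these results rest.

Molaei, Baghram and Mashhoon~\cite{MBM} studied peculiar motions in the McVittie spacetime and in one Lema\^itre-Tolman-Bondi (LTB) dust model. They used the Fermi frame of a comoving observer, with the metric truncated at second order in the distance. Motion along a principal axis of the LTB tidal matrix $\mathcal E$ then obeys the generalized Jacobi equation~\cite{CM02}
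\begin{equation}\label{jac}
\frac{d^2X}{dt^2}+\mathcal E_i(t)\left[1-2\left(\frac{dX}{dt}\right)^2\right]X=0\,.
\end{equation}
From its numerical solutions they concluded that tidal dynamics in their LTB model has the same character as in the EdS universe. The same approximation has since been applied to boosted observers in FLRW spacetimes~\cite{M26}. Exact Fermi coordinates are available in homogeneous cases~\cite{CM06,KR,BK}.

The asymptotic geometry of LTB models is well understood, both along a fixed dust world line~\cite{WA} and in the radial direction at a fixed time~\cite{Sussman}. Neither limit decides the fate of a free particle, which may keep overtaking new shells of dust. We know of no earlier general result on this question. Our purpose is to answer it for all ever-expanding LTB models without shell crossings, for arbitrary speeds and directions and with no truncation. We obtain a necessary and sufficient condition for all peculiar motions to decay, and another for them to decay as in the EdS universe. The LTB model of Ref.~\cite{MBM} satisfies both. We do not treat the McVittie spacetime.

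Peculiar speeds are known to approach that of light in spacetimes that collapse completely along an axis~\cite{CMR} and in plane-wave spacetimes~\cite{BM}. Bini and Mashhoon~\cite{BM} asked whether such cosmic jets can form in other settings. We show that they cannot form in the LTB models considered here, but that they do form in certain ever-expanding Szekeres universes~\cite{Szekeres}. The closest known effect is the blueshift of axial light rays emitted near the big bang in Szekeres models~\cite{Kras}. The effect found here takes place in the infinite future.

Section II describes the LTB models. Section III deals with the terminal peculiar speed. Section IV gives the rates of decay and their consequence for the exact Fermi frame. The Szekeres model is treated in Section V, and the results are discussed in Section VI. We set $c=G=1$ and $\Lambda=0$. A dot and a prime denote $\partial/\partial t$ and $\partial/\partial r$, while $d/dt$ is taken along a particle's world line. The letter $K$ denotes positive constants that may depend on the particle.

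\section{Ever-Expanding LTB Models}

The LTB metric is~\cite{PK}
\begin{equation}\label{ltb}
ds^2=-dt^2+\frac{R'^2}{W^2}\,dr^2+R^2d\Omega^2\,,\qquad W:=\sqrt{1+2E(r)}\,,
\end{equation}
and the field equations give
\begin{equation}\label{field}
\dot R^2=2E+\frac{2m(r)}{R}\,,\qquad 4\pi\mu=\frac{m'}{R^2R'}\,.
\end{equation}
Here $m$ is the Misner-Sharp mass and $\mu$ is the density. The shell $r$ emerges from $R=0$ at time $t_B(r)$. We place $t=0$ after the big bang of every shell and write the age of a shell as
\begin{equation}
T:=t+T_0(r)\,,\qquad T_0:=-t_B>0\,.
\end{equation}
Shells are labeled by their initial radius, so that $R(0,r)=r$ with $r_0\le r<\infty$. Either $r_0=0$ is a regular center, or $r_0>0$ is an inner boundary with $m(r_0)>0$.

By an \emph{ever-expanding model} we mean a smooth solution of this form for $t\ge0$, with $\mu>0$, $R'>0$, $\dot R>0$ for $r>0$, and
\begin{equation}\label{HL}
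E\ge0\,,\qquad E'\ge0\,,\qquad T_0'\ge0\,.
\end{equation}
The first inequality excludes recollapse. The other two are the Hellaby-Lake conditions for the absence of shell crossings~\cite{HL}. Our criteria involve two quantities, each of which may be infinite:
\begin{equation}\label{Phi}
E_\infty:=\lim_{r\to\infty}E(r)\,,\qquad \Phi:=\int_{r_0}^\infty\frac{dm}{r}=4\pi\int_{r_0}^\infty\mu(0,r)\,r\,dr\,.
\end{equation}
The second is the depth of the Newtonian potential well of the initial dust distribution.

Let $v:=\sqrt{2E}$. Integrating $\dot R\ge v$ and $\dot R\ge\sqrt{2m/R}$ from the big bang gives
\begin{equation}\label{low}
R\ge vT\,,\qquad R\ge(9m/2)^{1/3}\,T^{2/3}\,.
\end{equation}
Since $\dot R\le v+\sqrt{2m/R}$, it follows that
\begin{equation}\label{up}
0\le\dot R-v\le\left(\frac{4m}{3t}\right)^{1/3},\qquad r\le R\le r+vt+(9m/2)^{1/3}\,t^{2/3}\,.
\end{equation}
The radial and transverse expansion rates are $H_\parallel:=\dot R'/R'$ and $H_\perp:=\dot R/R$. The radial derivative of the first field equation is
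\begin{equation}\label{dfield}
\dot R\dot R'=E'+\frac{m'}{R}-\frac{mR'}{R^2}\,.
\end{equation}
Thus $H_\parallel$ can be negative, but Eqs.~\eqref{HL} and~\eqref{low} imply
\begin{equation}\label{Hlow}
H_\parallel\ge-\frac{m}{R^2\dot R}\ge-\sqrt{\frac{m}{2R^3}}\ge-\frac1{3T}\,.
\end{equation}

\section{Terminal Peculiar Speed}

A \emph{free particle} is a future-inextendible timelike geodesic. If the model has an inner boundary, we disregard particles that leave through it. Relative to the comoving observer at its position, a particle of unit mass has radial momentum $u$ and transverse momentum $L/R$, where $L\ge0$ is its conserved angular momentum. Its peculiar momentum and Lorentz factor are
\begin{equation}
p=\sqrt{u^2+L^2/R^2}\,,\qquad\gamma=\sqrt{1+p^2}\,,
\end{equation}
and its peculiar speed is $p/\gamma$. The geodesic equations, derived in Appendix A, are
\begin{equation}\label{geo}
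\frac{dr}{dt}=\frac{Wu}{\gamma R'}\,,\qquad\frac{du}{dt}=-H_\parallel u+\frac{WL^2}{\gamma R^3}\,.
\end{equation}
They imply
\begin{equation}\label{geo2}
\frac{dR}{dt}=\dot R+\frac{Wu}{\gamma}\,,\qquad p\,\frac{dp}{dt}=-H_\parallel u^2-H_\perp\frac{L^2}{R^2}\,.
\end{equation}

Because $H_\parallel$ has no definite sign, $p$ need not decrease. We work instead with the energy associated with the Kodama vector~\cite{Kodama},
\begin{equation}\label{e}
e:=W\gamma+\dot Ru\,.
\end{equation}
On differentiating with the help of $\ddot R=-m/R^2$ and $WW'=E'$, the terms containing $u^2$ and $L^2$ cancel. Equation~\eqref{dfield} then gives
\begin{equation}\label{de}
\frac{de}{dt}=\frac{u}{R'}\left(E'-\dot R\dot R'-\frac{mR'}{R^2}\right)=-\frac{um'}{RR'}=-\frac{\gamma}{WR}\,\frac{dm}{dt}\,.
\end{equation}

By Eq.~\eqref{geo}, the inequality $u\ge0$ persists once it holds. We call a particle \emph{outgoing} if $u\ge0$ from some time $t_1$ on, and \emph{ingoing} if $u<0$ forever. A radial particle that crosses the center is outgoing. In either case $r$ is eventually monotonic and has a limit $r_*\le\infty$. A subscript $1$ denotes a value at $t_1$, and an asterisk denotes a limit along the world line.

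Consider first an outgoing particle with $r_1>0$. Then $e$ is nonincreasing and $e\ge W\gamma$, so that
\begin{equation}\label{out}
W\gamma\le e_1\,,\qquad\int_{t\ge t_1}\frac{dm}{R}\le e_1^2\,.
\end{equation}
As $R$ increases along the world line, for $t\ge t_2\ge t_1$ we have
\begin{equation}\label{kron}
\frac{m}{R}\bigg|_t\le\frac{m|_{t_2}}{R|_t}+\int_{t_2}^{t}\frac{dm}{R}\,.
\end{equation}
Hence $m/R$, $\dot R$ and $dR/dt$ are bounded, and the world line extends to $t=\infty$. By Eq.~\eqref{low}, $R\to\infty$. Letting first $t$ and then $t_2$ tend to infinity in Eq.~\eqref{kron}, we find
\begin{equation}\label{mR}
m/R\to0\,.
\end{equation}
Therefore $\dot R\to v_*$, $W\to W_*$, $L/R\to0$ and $e\to e_*$. Every limit point of the bounded function $u(t)$ solves
\begin{equation}\label{lim}
W_*\sqrt{1+u^2}+v_*u=e_*\,.
\end{equation}
The limit points form an interval and the left side is strictly convex. So $u$ has a finite limit $u_*$, and $p\to|u_*|$.

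Consider next an ingoing particle. It stays in a bounded range of $r$ and so exists for all $t$. By Eq.~\eqref{up}, $\dot R\to v_*<W_*$. Since $e\ge(W-\dot R)\gamma$, we have $\gamma\le Ke$ at late times. Equation~\eqref{de} gives $0\le d\ln e\le K\,|dm|/r$. The right side has a finite integral, also at a regular center. Thus $e$ converges and $\gamma$ is bounded. If $r_*>0$, then $L/R\to0$, and Eq.~\eqref{lim} again shows that $u$ converges.

We now show that $p\to0$ whenever $r_*$ is finite. If $0<r_*<\infty$, Eqs.~\eqref{low} and~\eqref{up} give $R/t\to v_*$, while
\begin{equation}\label{Rt}
\frac{dR}{dt}\to v_*+\frac{W_*u_*}{\gamma_*}\,.
\end{equation}
Hence $u_*=0$. For an ingoing particle with $r_*=0$ we have $W_*=1$ and $v_*=0$, so $\gamma\to e_*$ and $p$ has a limit $p_*$. Suppose $p_*>0$. At late times $dR/dt$ is then below a negative constant whenever $R\ge2L/p_*$. For $L=0$ this contradicts $R>0$. For $L>0$ it shows that $R$ is bounded, and Eqs.~\eqref{Hlow} and~\eqref{geo} give $du/dt\ge K-|u|/(3t)$. This contradicts $u<0$. Thus $p_*=0$.

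We say that a particle \emph{comes to rest} if $r_*<\infty$. By Eq.~\eqref{out}, all particles come to rest when $E_\infty=\infty$.

Suppose now that some particle has $p_*>0$. It is then outgoing, with $r_*=\infty$ and $E_\infty<\infty$. By Eq.~\eqref{Rt}, $R\sim(v_*+\Delta)\,t$ with $\Delta>0$, and Eq.~\eqref{mR} gives $m=o(t)$. The upper bound on $R$ in Eq.~\eqref{up} now forces $r\ge[\Delta-o(1)]\,t$. Hence $R\le Kr$ along the world line, and Eq.~\eqref{out} implies $\Phi<\infty$.

Conversely, let $E_\infty$ and $\Phi$ be finite. For an outgoing particle we have $\gamma\le e$, $W\ge1$ and $R\ge r$, so Eq.~\eqref{de} gives $d\ln e\ge-dm/r$. Thus $e_*\ge\gamma_1\exp(-\Phi)$. On the other hand, $p_*=0$ would imply $e_*=W_*\le\sqrt{1+2E_\infty}$. So $p_*>0$ whenever
\begin{equation}
\gamma_1>\sqrt{1+2E_\infty}\,\exp\Phi\,.
\end{equation}
We have proved the following.

\medskip\noindent
\textbf{Result 1.} \emph{In an ever-expanding LTB model, the peculiar speed of every free particle tends to a limit less than $1$. The limit is zero for all free particles if and only if $E_\infty=\infty$ or $\Phi=\infty$.}

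\section{Decay of Peculiar Motions}

We say that a particle obeys the \emph{EdS law} if $t^{2/3}p$ tends to a finite positive limit. Comoving particles, for which $p\equiv0$, are excluded in this section.

\subsection{Unbound Case ($E\not\equiv0$)}

Where $E>0$, the solution of Eq.~\eqref{field} can be written as
\begin{equation}\label{f}
R=\frac{m}{v^2}\,f(z)\,,\qquad z:=\frac{v^3T}{m}\,,\qquad f_z^2=1+\frac2f\,,\qquad f(0)=0\,.
\end{equation}
Then $\dot R=vf_z$ and $f_{zz}=-1/f^2$. The function $g:=f-zf_z$ satisfies $g(0)=0$ and $g_z=z/f^2$, so it is positive. As $z\to\infty$, we have $f\sim z$ and $g\sim\ln z$.

Let a particle come to rest on a shell with $E(r_*)>0$. We have
\begin{equation}
R-t\dot R=\frac{m}{v^2}\,g+T_0\,vf_z\,.
\end{equation}
Near $r_*$, the ratio $z/t$ stays between positive constants at late times, and $z'/z$, $zg_z$ and $zf_{zz}$ are bounded. Uniformly near $r_*$, it follows that
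\begin{equation}\label{logs}
R-t\dot R=O(\ln t)\,,\qquad R'-t\dot R'=O(\ln t)\,,\qquad\dot R'\to v'\,.
\end{equation}
Equation~\eqref{geo} gives
\begin{equation}
\frac{d(tu)}{dt}=\frac\gamma W\,(R'-t\dot R')\,\frac{dr}{dt}+O(t^{-2})\,.
\end{equation}
Since $r$ is eventually monotonic and bounded, $tu=O(\ln t)$, and so $p=O(t^{-1}\ln t)$. If in addition $E'(r_*)>0$, Eq.~\eqref{logs} shows that both expansion rates equal $1/t+O(t^{-2}\ln t)$. By Eq.~\eqref{geo2}, $tp$ then tends to a finite positive limit.

The decay is much slower if $E$ is a positive constant for $r\ge r_1$. In that region
\begin{equation}
R'=\frac{g\,m'}{v^2}+\dot R\,T_0'\,,\qquad\dot R'=\frac{vz}{f^2}\left(\frac{m'}m-\frac{T_0'}T\right),
\end{equation}
and hence
\begin{equation}\label{TH}
TH_\parallel\le\frac{z^2}{f^2g}\,,
\end{equation}
with equality where $T_0'=0$. Along an outgoing particle in this region, $m/R=v^2/f\to0$ by Eq.~\eqref{mR}. Thus $z\to\infty$, and the right side of Eq.~\eqref{TH} behaves as $1/\ln z$. Equation~\eqref{geo} then yields $u\ge t^{-o(1)}$. By the preceding paragraph, the particle never comes to rest.

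The rate can be found when $T_0$ is also constant for $r\ge r_1$. Put $s:=\ln T$. The angular momentum contributes $O(T^{-2})$ to $du/ds$. This is negligible compared with $u/\ln z$, because $u\ge t^{-o(1)}$ and $z\le KT$. Therefore
\begin{equation}\label{us}
\frac{d\ln u}{ds}=-\frac{1+o(1)}{\ln z}\,,
\end{equation}
and Eq.~\eqref{geo2} gives $d\ln\gamma/ds\to0$. Define
\begin{equation}\label{j}
j:=\frac{d\ln m}{ds}=\frac{Wuz}{v\gamma g}\,.
\end{equation}
Since $d\ln z/ds=1-j$ and $zg_z/g\to0$, we obtain
\begin{equation}
\frac{d\ln j}{ds}=[1+o(1)]\,(1-j)+o(1)\,.
\end{equation}
Outside any fixed neighborhood of $j=1$, the right side eventually has the sign of $1-j$ and is bounded away from zero. Hence $j\to1$. Equation~\eqref{j} now gives $\ln(1/u)\sim\ln z$, and Eq.~\eqref{us} becomes $d(\ln u)^2/ds\to2$. Finally, $p\sim u$. We collect these conclusions.

\medskip\noindent
\textbf{Result 2.} \emph{(a) A particle that comes to rest on a shell with $E>0$ has $p=O(t^{-1}\ln t)$. If $E'>0$ on that shell, then $p\sim K/t$.}

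\emph{(b) If $E$ is a positive constant for $r\ge r_1$, a particle moving outward in that region never comes to rest, and $p\ge t^{-o(1)}$. If $t_B$ is constant there as well, then}
\begin{equation}\label{stretch}
p=\exp\left\{-[1+o(1)]\sqrt{2\ln t}\,\right\}.
\end{equation}

The models in which Eq.~\eqref{stretch} holds approach the EdS universe at spatial infinity. Indeed, $z\to0$ as $r\to\infty$ at fixed $t$, so that $f\sim(9/2)^{1/3}z^{2/3}$ and $g\sim f/3$. Both expansion rates then tend to $2/(3T)$, and $6\pi\mu T^2\to1$.

\subsection{Marginally Bound Case ($E\equiv0$)}

In this case
\begin{equation}\label{mb}
R=(9m/2)^{1/3}\,T^{2/3}=r\left(\frac T{T_0}\right)^{2/3},\qquad R'=\frac{Rm'}{3m}+\dot R\,T_0'\,,
\end{equation}
\begin{equation}\label{Hmb}
H_\perp=\frac2{3T}\,,\qquad0\le H_\perp-H_\parallel=\frac{\dot R\,T_0'}{TR'}\le\frac{2m\,T_0'}{m'\,T^2}\,.
\end{equation}
Because $\mu>0$, the ratio $mT_0'/m'$ is bounded on bounded ranges of $r$. For a particle that comes to rest, Eq.~\eqref{geo2} therefore gives $d\ln p/dt=-2/(3t)+O(t^{-2})$, or
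\begin{equation}\label{eds}
p=K\,t^{-2/3}\,[1+O(1/t)]\,.
\end{equation}

It remains to decide when all particles come to rest. Result 1 is not enough, since a particle might drift to $r=\infty$ while its peculiar speed tends to zero, as it does in Eq.~\eqref{stretch}.

Suppose that a particle has $r_*=\infty$. Let $\epsilon:=e-1=\gamma-1+\dot Ru$, which is eventually positive and decreasing. Equations~\eqref{geo}, \eqref{geo2} and~\eqref{Hmb} give
\begin{equation}\label{id1}
\frac{d(Tp^2)}{dt}=-\frac13\,p^2+(p^2+2\gamma u\dot R)\,\frac{dT_0}{dt}\,.
\end{equation}
From $T=2R/(3\dot R)$, $\dot R^2=2m/R$ and Eq.~\eqref{mb}, we have $Tm'/R=\dot R\,(R'-\dot RT_0')$. Inserting this in Eq.~\eqref{de}, we get
\begin{equation}\label{id2}
\frac{d(T\epsilon)}{dt}=\gamma-1+(\epsilon+\gamma\dot R^2)\,\frac{dT_0}{dt}\,.
\end{equation}
The coefficients of $dT_0/dt\ge0$ are bounded by the estimates of Section III. Moreover, $\gamma-1\le p^2/2$. Hence
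\begin{equation}
\frac d{dt}\left[T\left(\epsilon+\tfrac32\,p^2\right)\right]\le K\,\frac{dT_0}{dt}\,.
\end{equation}
As $T_0$ has a positive lower bound, integration gives $T\epsilon\le KT_0$. By Eq.~\eqref{mb}, this means $R/r\le K\epsilon^{-2/3}$. Equation~\eqref{de} gives $dm/R\le-d\epsilon$, and therefore
\begin{equation}
\int_{r_1}^\infty\frac{dm}r\le K\int_0^{\epsilon_1}\epsilon^{-2/3}\,d\epsilon<\infty\,.
\end{equation}
So if $E\equiv0$ and $\Phi=\infty$, every particle comes to rest and obeys Eq.~\eqref{eds}.

In every other ever-expanding model, some particle violates the EdS law. If $E\equiv0$ and $\Phi<\infty$, this follows from Result 1. If $E$ is a positive constant, it follows from Result 2(b). If $E$ is not constant, choose $r_1$ with $0<E(r_1)<E_\infty$ and launch a particle outward so slowly that $e_1<\sqrt{1+2E_\infty}$. By Eq.~\eqref{out} it comes to rest on a shell with $E>0$, and Result 2(a) applies. This proves our main result.

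\medskip\noindent
\textbf{Result 3.} \emph{In an ever-expanding LTB model, all noncomoving free particles obey the EdS law if and only if $E\equiv0$ and $\Phi=\infty$. In that case every free particle comes to rest, and Eq.~\eqref{eds} holds.}
\medskip

The model of Ref.~\cite{MBM} has $E=0$ and $t_B=\vartheta\,\mathbb M/m$ for $m\ge\mathbb M$, where $\vartheta$ and $\mathbb M$ are positive constants. After a shift of the time origin it belongs to our class, with the sphere $m=\mathbb M$ as inner boundary. Its $T_0$ is bounded, so $m$ grows as $r^3$ and $\Phi=\infty$. Thus Result 3 applies.

The criterion cannot be read off the late-time tidal matrix $\mathcal E={\rm diag}(-\ddot R'/R',-\ddot R/R,-\ddot R/R)$ of a comoving observer. By Eq.~\eqref{mb}, $t^2\mathcal E_i$ tends to the EdS value $2/9$ in every marginally bound model. Yet if $T_0\propto m^\alpha$ for large $m$, then $r\propto m^{(1+2\alpha)/3}$. The EdS law holds for $0\le\alpha\le1$, while for $\alpha>1$ fast particles keep a nonzero peculiar speed forever.

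\subsection{Fermi Coordinate System}

We now express Result 3 in the frame used in Ref.~\cite{MBM}. Let $E\equiv0$ and $\Phi=\infty$. Introduce comoving Cartesian coordinates $\mathbf Y=(9m/2)^{1/3}\,\mathbf n$, where $\mathbf n$ is the unit radial vector. The metric becomes
\begin{equation}\label{Y}
ds^2=-dt^2+T^{4/3}\left[\left(1+\frac{2m\,T_0'}{m'\,T}\right)^2dY^2+Y^2d\Omega^2\right].
\end{equation}
By Eq.~\eqref{eds}, $d\mathbf Y/dt=O(t^{-4/3})$, so $\mathbf Y=\mathbf Y_*+O(t^{-1/3})$.

Take a comoving reference observer at $\bar{\mathbf Y}$ such that the straight segment from $\bar{\mathbf Y}$ to $\mathbf Y_*$ lies in $r>r_0$. This holds, for instance, when the observer is in $r>r_0$ and launches the particle radially outward. For a late time $\bar t$, put $t=\bar t+\bar t^{\,2/3}\zeta$ and divide the metric~\eqref{Y} by $\bar t^{\,4/3}$. On a fixed neighborhood of the segment at $\zeta=0$, the resulting metric depends smoothly on the parameter $\bar t^{\,-1/3}$. It reduces to $-d\zeta^2+d\mathbf Y^2$ when this parameter vanishes.

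Fermi coordinates are obtained by solving the geodesic and parallel transport equations, so they also depend smoothly on the parameter. For large $\bar t$, the exact Fermi chart is therefore regular near the segment. With suitably oriented axes,
\begin{equation}
(X^0-\bar t,\ \mathbf X)=\bar t^{\,2/3}\left[(\zeta,\ \mathbf Y-\bar{\mathbf Y})+O(\bar t^{\,-1/3})\right],
\end{equation}
and the error estimate holds for the first derivatives as well. Along the particle, $d\mathbf Y/d\zeta=O(\bar t^{\,-2/3})$. Setting $\zeta=0$, we find
\begin{equation}\label{fermi}
\mathbf X=t^{2/3}\,(\mathbf Y_*-\bar{\mathbf Y})+O(t^{1/3})\,,\qquad\frac{d\mathbf X}{dX^0}=O(t^{-1/3})\,.
\end{equation}

The exact Fermi velocity thus tends to zero for every initial speed below that of light. In contrast, Eq.~\eqref{jac} preserves the sign of $1-2(dX/dt)^2$. A solution that starts above the critical speed $1/\sqrt2$ stays above it, as in Figure 4 of Ref.~\cite{MBM}. Those authors anticipated that higher-order terms would moderate supercritical motion. Equation~\eqref{fermi} shows that, for massive particles in their LTB model, it eventually ceases.

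\section{Peculiar Motions in a Simple Szekeres Model}

The axially symmetric, marginally bound, quasi-spherical Szekeres metric is~\cite{Szekeres,HK}
\begin{equation}\label{sz}
ds^2=-dt^2+B^2dr^2+C^2(dy_1^2+dy_2^2)\,,\qquad B=R'-\beta R\cos\theta\,,\qquad C=\frac{2SR}{S^2+y^2}\,.
\end{equation}
Here $S(r)>0$ is a free function, $\beta:=S'/S$ and $|\mathbf y|=S\tan(\theta/2)$. The function $R$ is given by Eq.~\eqref{mb}. The source is comoving dust of density
\begin{equation}
4\pi\mu=\frac{3m\kappa}{R^2B}\,,\qquad\kappa:=\frac{m'}{3m}-\beta\cos\theta\,.
\end{equation}
The shells are spheres with displaced centers, and $\beta=0$ gives back the LTB metric.

Assume $\kappa>0$ and $T_0'\ge0$. With $T_1:=2T_0'/(3\kappa)\ge0$, we have
\begin{equation}\label{B}
B=\kappa R\left(1+\frac{T_1}T\right),\qquad H_\parallel:=\frac{\dot B}B=\frac2{3T}-\frac{T_1}{T(T+T_1)}\ge-\frac1{3T}\,,
\end{equation}
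and $H_\perp=2/(3T)$. The density is then positive and there are no shell crossings. Along each dust world line, $B$ and $C$ grow as $t^{2/3}$ and $t^2\mathcal E_i\to2/9$. Equations~\eqref{B} and~\eqref{A4} give $d\ln p/dt\le1/(3t)$, so every free particle satisfies
\begin{equation}\label{third}
\gamma=O(t^{1/3})\,.
\end{equation}

We now specify the model, which depends on constants $k>0$ and $0<b<1/3$. Let $T_0(r)$ be smooth, positive and convex, constant near $r=0$ and equal to $r/k$ for $r\ge1$. Put $m=2r^3/(9T_0^2)$, so that $R(0,r)=r$. Let $\beta$ be smooth with $0\le\beta\le b/r$, zero near $r=0$ and equal to $b/r$ for $r\ge1$. Convexity gives $0\le rT_0'\le T_0$. Hence $m'/(3m)\ge1/(3r)$ and $\kappa>0$. Near the center the spacetime is exactly EdS.

\subsection{Geodesic Motion}

The region $r\ge1$ is self-similar. As usual in such spacetimes, the geodesic equations become autonomous in scale-invariant variables. Define
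\begin{equation}
x:=\frac{r}{r+kt}\,,\qquad w:=\frac23\,k\,x^{1/3}\,,\qquad\delta:=1-3b\cos\theta\,,\qquad A:=\frac{\delta+2x}3\,.
\end{equation}
Then
\begin{equation}\label{ss}
R=r\,x^{-2/3}\,,\qquad\dot R=w\,,\qquad\frac{rB}R=A\,,\qquad r\dot B=\frac w3\,(\delta-x)\,.
\end{equation}
For a particle with radial momentum $u>0$ and transverse momentum $\mathbf q$, let
\begin{equation}
\lambda:=\ln r\,,\qquad\omega:=\frac1u\,,\qquad\bm\xi:=\frac{2\mathbf y}S\,,\qquad\bm\eta:=\frac{\mathbf q}u\,.
\end{equation}
We also write $h:=1+\xi^2/4$, so that $\cos\theta=2/h-1$, and $\sigma:=\gamma/u=(1+\eta^2+\omega^2)^{1/2}$. With $\nabla=\partial/\partial\mathbf y$, Eq.~\eqref{sz} gives
\begin{equation}
\frac{C'}{BC}=\frac1R\,,\qquad\frac{\nabla B}C=\frac{b\,\bm\xi}{rh}\,,\qquad\frac{\nabla C}{C^2}=-\frac{\bm\xi}{2R}\,.
\end{equation}
Since $dt/d\lambda=rB\sigma$, the equations of Appendix A take the exact form
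\begin{align}
\frac{dx}{d\lambda}&=x\left(1-x-\tfrac32\,wA\sigma\right),\qquad\frac{d\omega}{d\lambda}=-N\omega\,,\qquad\frac{d\bm\xi}{d\lambda}=-b\,\bm\xi+hA\,\bm\eta\,,\label{s1}\\
\frac{d\bm\eta}{d\lambda}&=\frac bh\,\bm\xi-(A+Aw\sigma+N)\,\bm\eta-\frac A2\left[\eta^2\bm\xi-(\bm\eta\cdot\bm\xi)\,\bm\eta\right],\label{s2}
\end{align}
where
\begin{equation}\label{N}
N:=\frac{d\ln u}{d\lambda}=\frac w3\,(x-\delta)\,\sigma+A\eta^2-\frac bh\,\bm\eta\cdot\bm\xi\,.
\end{equation}
This system is smooth for $x>0$, including at $\omega=0$, which represents the speed of light.

Let $\delta_0:=1-3b$ and $F(x):=\tfrac13k\,x^{1/3}(\delta_0+2x)$. As $F$ is increasing, the equation $1-x=F(x)$ has a unique root $x_*\in(0,1)$. The system has a rest point $\mathcal P$ at
\begin{equation}
x=x_*\,,\qquad\omega=0\,,\qquad\bm\xi=\bm\eta=0\,.
\end{equation}
There $w_*=2(1-x_*)/(\delta_0+2x_*)$, and $N$ takes the value
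\begin{equation}\label{nu}
\nu=\frac{2\,(1-x_*)(x_*-\delta_0)}{3\,(\delta_0+2x_*)}\,.
\end{equation}

Assume $x_*>\delta_0$, so that $\nu>0$. The linearization at $\mathcal P$ is block diagonal. The eigenvalue for $x$ is $-x_*[1+F_x(x_*)]$, and that for $\omega$ is $-\nu$. Since $A_*w_*+\nu=w_*x_*$, each pair $(\xi_i,\eta_i)$ is governed by the matrix
\begin{equation}
\begin{pmatrix}-b&A_*\\ b&-A_*-w_*x_*\end{pmatrix}.
\end{equation}
Its trace is negative and its determinant is $b\,w_*x_*>0$. All eigenvalues therefore have negative real parts.

Hence $\mathcal P$ has an open basin of attraction, in which convergence is exponential in $\lambda$. For a particle in the basin, $N-\nu$ is integrable and $r/t\to kx_*/(1-x_*)$. Thus
\begin{equation}\label{jet}
\gamma\sim K\,t^\nu\,,\qquad\theta\to0\,,\qquad|\mathbf q|/u\to0\,.
\end{equation}

\subsection{Acceleration of Slow Particles}

The basin also contains slow particles. Launch a particle outward along the axis $\theta=0$, at $t=0$ and $r>1$, with peculiar speed $V_1$. Initially $x=1$. With $V=1/\sigma$, the equations reduce to
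\begin{equation}\label{axis}
\frac{dx}{d\lambda}=x\left[1-x-\frac{F(x)}V\right],\qquad\frac{d\ln u}{d\lambda}=\frac{w\,(x-\delta_0)}{3V}\,.
\end{equation}
Suppose that
\begin{equation}\label{thr}
V_1\,(1-\delta_0)>F(\delta_0)=k\,\delta_0^{4/3}\,.
\end{equation}
Then there is an $x_1\in(\delta_0,1)$ with $V_1(1-x_1)>F(x_1)$. The solution cannot leave the region $x_1\le x\le1$, $V\ge V_1$. In this region $d\ln u/d\lambda$ has a positive lower bound, so $V\to1$. The first of Eqs.~\eqref{axis} then gives $x\to x_*$. The particle lies in the basin of $\mathcal P$. So do all particles with nearby initial positions and velocities, whether axial or not.

Finally, we may prescribe $\delta_0$ and $x_*$ and determine $k$ from $F(x_*)=1-x_*$. At $\delta_0=0$, Eq.~\eqref{nu} reads $\nu=(1-x_*)/3$. Given $\nu\in(0,1/3)$, the implicit function theorem provides a solution $x_*$ near $1-3\nu$ for all small $\delta_0>0$. The corresponding $k$ stays bounded as $\delta_0\to0$. So condition~\eqref{thr} holds for any given $V_1>0$ once $\delta_0$ is small enough.

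\medskip\noindent
\textbf{Result 4.} \emph{Let $0<\nu<1/3$ and $0<V_1<1$. There is a Szekeres universe of the form~\eqref{sz}, with a regular center, positive density and no shell crossings, in which Eq.~\eqref{jet} holds for an open set of free particles. This set contains a particle of initial peculiar speed $V_1$. No exponent greater than $1/3$ occurs in any model~\eqref{sz} with $\kappa>0$ and $T_0'\ge0$.}
\medskip

These world lines are future complete, since $\int dt/\gamma=\infty$. If we keep $m$ and $t_B$ but set $\beta=0$, we obtain an LTB model with $m\propto r$ at large $r$ and hence $\Phi=\infty$. In that model every particle obeys the EdS law. The jet is therefore due to the displacement of the shells.

\section{Discussion}

The resemblance to the EdS universe noticed in Ref.~\cite{MBM} is an exact late-time law for all free particles in that model. Among ever-expanding LTB models, the law holds precisely when the dust is marginally bound and its potential well is infinitely deep. An EdS limit at spatial infinity is not sufficient, as Eq.~\eqref{stretch} shows. Nor is an EdS limit of the tidal matrix along every dust world line.

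In spherical symmetry, Eq.~\eqref{de} bounds the Lorentz factor of each particle. Without that symmetry, a single jet can form in a universe that has no future collapse. The particles still gain energy from local contraction along their direction of motion, in agreement with the rule found in~\cite{CMR,BM}. Each dust element contracts radially only for a finite time, while $x>\delta$. The contracting zone moves outward, however, and the particles remain inside it forever. The model is highly inhomogeneous on large scales and is not offered as a description of our universe.

Some questions remain open. For $0<E_\infty<\infty$ and $\Phi=\infty$, all peculiar speeds decay, but we have no necessary and sufficient condition for all particles to come to rest. We have not determined the rate of decay for a particle that stops exactly at the outer edge of a region with $E=0$. A counterpart of Result 1 for general Szekeres models is also lacking.

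\appendix

\section{Geodesic Equations}

Consider a metric $-dt^2+B^2dr^2+C^2d\mathbf y^2$, where $B$ and $C$ depend on all four coordinates. With $t$ as the parameter, timelike geodesics follow from the Hamiltonian
\begin{equation}
\gamma=(1+u^2+q^2)^{1/2}\,,\qquad u=\frac{P_r}B\,,\qquad\mathbf q=\frac{\mathbf P_y}C\,,
\end{equation}
where $P_r$ and $\mathbf P_y$ are the canonical momenta. Hamilton's equations are
\begin{equation}
\frac{dr}{dt}=\frac u{\gamma B}\,,\qquad\frac{d\mathbf y}{dt}=\frac{\mathbf q}{\gamma C}\,,\qquad\frac{dP_i}{dt}=\frac1\gamma\left(u^2\,\frac{\partial_iB}B+q^2\,\frac{\partial_iC}C\right).
\end{equation}
In terms of $u$ and $\mathbf q$, with $H_\parallel=\dot B/B$ and $H_\perp=\dot C/C$, they give
\begin{equation}
\frac{du}{dt}=-H_\parallel u+\frac{C'q^2-u\,\mathbf q\cdot\nabla B}{\gamma BC}\,,
\end{equation}
\begin{equation}
\frac{d\mathbf q}{dt}=-H_\perp\mathbf q+\frac{u^2\,\nabla B-C'u\,\mathbf q}{\gamma BC}+\frac{q^2\,\nabla C-(\mathbf q\cdot\nabla C)\,\mathbf q}{\gamma C^2}\,.
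\end{equation}
Hence $p^2=u^2+q^2$ satisfies
\begin{equation}\label{A4}
p\,\frac{dp}{dt}=-H_\parallel u^2-H_\perp q^2\,.
\end{equation}
For the LTB metric in stereographic coordinates, $B=R'/W$ and $C=2R/(1+y^2)$. Then $\nabla B=0$, $C'/(BC)=W/R$ and $|\mathbf q|=L/R$, and we obtain Eq.~\eqref{geo}.

\end{document}
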